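\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\drm}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{A Short Proof of the Besov Regularity\\ of Periodic L\'evy Noises}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fageot, Unser, and Ward on the
Besov regularity of symmetric-$\alpha$-stable white noises on the torus,
for all $0<\alpha\le2$ and $0<p,q\le\infty$. It rests on one identity: a
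moment of a Besov norm of the noise is a constant times a power of a Besov
norm of the Dirac mass. A second comparison with the Dirac mass gives their
results on general and compound Poisson noises together. Neither argument
needs wavelets, a preliminary Sobolev estimate, or a decomposition of the
noise into jumps.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A L\'evy white noise has no point values. In the theory of Gelfand and
Vilenkin \cite{GV}, it is a random distribution, specified by the laws of
its pairings with smooth functions. Its regularity has to be extracted from
these laws.

Fageot, Unser, and Ward \cite{FUW} did this on the torus $\T^d$. Their main
theorem says that a symmetric-$\alpha$-stable (S$\alpha$S) noise belongs
almost surely (a.s.) to the Besov space $B^\tau_{p,q}(\T^d)$ if
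\[
  \tau<\frac{d}{\max(p,\alpha)}-d\quad(\alpha<2),
  \qquad\qquad
  \tau<-\frac d2\quad(\alpha=2).
\]
They also treat general and compound Poisson noises, and show that Besov
spaces are measurable. In this paper, we reprove these four results. Much of
the work in \cite{FUW} arises because compactly supported wavelets have
finite smoothness, so that the noise must be placed in a Sobolev space
before its coefficients are defined. We pair the noise only with
trigonometric polynomials, and compare it directly with the Dirac mass.

Regarding other work, the Besov regularity of one-dimensional processes was
studied in \cite{CKR,Herren,Schilling}. The results of \cite{FUW} were
extended to tempered noises on $\R^d$ by Fageot, Fallah, and Unser
\cite{FFU}, and sharpened by Aziznejad and Fageot \cite{AF}. Both papers
combine wavelets with moment estimates, and the second also uses the
L\'evy--It\^o decomposition. Griffiths and Riedle \cite{GR} treat
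cylindrical L\'evy processes for $1<p<\infty$, through a wavelet description
of the L\'evy measures on Besov spaces.

Our arguments have the following sources. The closest one for the stable
theorem is Veraar's computation of the moments of the Fourier blocks of
Gaussian noise \cite[Theorem 3.4]{Veraar}; see also \cite{GP}. That
computation uses only the law of a block at a single point, and so it
extends to stable noises, although their Fourier coefficients are dependent.
The scaling relation \eqref{eq:scaling}, and the idea of working below the
exponent $\alpha$ and then embedding, are those of \cite{FUW}. For general
noises, we average the characteristic functional over a random test
function. With a Gaussian test function, this is the classical step in the
proof of Minlos' theorem. Exchanging two random objects in this way is also
the principle of the Kwapie\'n--Schwartz duality theorem
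\cite{Kwapien,Schwartz}; see \cite{Maurey} for its use with stable laws. Our
contribution is to apply it to the Besov norm of a L\'evy noise, where it
removes the need for any moment of the noise.

Section~\ref{sec:found} contains the definitions and two classical
inequalities, with their proofs. Section~\ref{sec:meas} deals with
measurability and Section~\ref{sec:reg} with regularity. The main theorem is
proved in Section~\ref{sec:stable}, which does not depend on
Sections~\ref{sec:general} and~\ref{sec:poisson}. We close with a comparison
of the proofs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Mathematical Foundations}\label{sec:found}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Periodic L\'evy White Noises}

The torus $\T^d=\R^d/\Z^d$ has measure one, and $\norm{\cdot}_p$ is the
(quasi-)norm of $L_p(\T^d)$. Let $\Sch(\T^d)$ be the space of real smooth
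functions on $\T^d$. Its dual $\Sch'(\T^d)$ carries the cylindrical
$\sigma$-field, generated by the maps $u\mapsto\pair{u}{\varphi}$ with
$\varphi\in\Sch(\T^d)$.

A L\'evy exponent is a function of the form
\[
  f(\xi)=\ui\mu\xi-\frac{\sigma^2\xi^2}{2}
  +\int_{\R\setminus\{0\}}
  \bigl(\ue^{\ui\xi t}-1-\ui\xi t1_{|t|\le1}\bigr)V(\mathrm{d}t),
\]
where $\mu,\sigma\in\R$ and $V$ is a positive measure that integrates
$\min(1,t^2)$. We use only the following consequences of this formula: $f$
is continuous, $f(0)=0$, $\operatorname{Re}f\le0$, and
$|f(\xi)|\le C(1+\xi^2)$.

\begin{definition}
A \emph{L\'evy white noise} with exponent $f$ is a random element $w$ of
$\Sch'(\T^d)$ such that
\begin{equation}\label{eq:cf}
  \E\,\ue^{\ui\pair{w}{\varphi}}
  =\exp\int_{\T^d}f(\varphi(x))\drm x,
  \qquad\varphi\in\Sch(\T^d).
\end{equation}
If $f(\xi)=-|\gamma\xi|^\alpha$ with $\gamma>0$ and $0<\alpha\le2$, the
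noise is called \emph{S$\alpha$S} and is denoted by $w_\alpha$.
\end{definition}

Such a noise exists for every L\'evy exponent, by the Minlos--Bochner
theorem \cite[Chapter III]{GV}. Let $Z_\alpha$ be a real random variable
with characteristic function $\ue^{-|\xi|^\alpha}$. Applying \eqref{eq:cf}
to $\xi\varphi$ shows that
\begin{equation}\label{eq:scaling}
  \pair{w_\alpha}{\varphi}\ \text{ has the law of }\
  \gamma\norm{\varphi}_\alpha Z_\alpha .
\end{equation}
The variable $Z_2$ is Gaussian and has all moments. In general,
$\E|Z_\alpha|^r<\infty$ for $0<r<\alpha$. Indeed,
$|x|^r=c_r\int_0^\infty(1-\cos\xi x)\,\xi^{-1-r}\drm\xi$ by scaling, and so
$\E|Z_\alpha|^r=c_r\int_0^\infty(1-\ue^{-\xi^\alpha})\,\xi^{-1-r}\drm\xi$.

\subsection{Smoothness Spaces}

Fix a real, even, smooth function $\chi_0$ on $\R^d$, equal to $1$ for
$|\xi|\le1$ and to $0$ for $|\xi|\ge3/2$. Put
$\chi_j(\xi)=\chi_0(2^{-j}\xi)-\chi_0(2^{1-j}\xi)$ for $j\ge1$. For $j\ge0$
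and $u\in\Sch'(\T^d)$, let
\[
  K_j(x)=\sum_{n\in\Z^d}\chi_j(n)\,\ue^{2\pi\ui n\cdot x},
  \qquad
  \Delta_ju(x)=\pair{u}{K_j(x-\cdot)}.
\]
These are real trigonometric polynomials with frequencies $|n|\le2^{j+1}$.
The kernel $K_j$ is even, and $\Delta_j\delta=K_j$ for the Dirac mass
$\delta$.

\begin{definition}[{\cite[Section 3.5.1]{ST}}]
For $\tau\in\R$ and $0<p,q\le\infty$, the space
$B^\tau_{p,q}=B^\tau_{p,q}(\T^d)$ consists of the distributions $u$ for which
\[
  \norm{u}_{B^\tau_{p,q}}
  =\bigl\lVert\bigl(2^{j\tau}\norm{\Delta_ju}_p\bigr)_{j\ge0}
  \bigr\rVert_{\ell_q}<\infty .
\]
\end{definition}

This is the standard definition of the spaces in \cite{FUW}. The wavelet
description used there is a characterization of them
\cite[Theorem 1.37]{Triebel}, which we do not need.

The next two lemmas are textbook facts \cite[Chapter 3]{ST}. The second one
comes from Nikol'skii's inequality, for which we recall the classical
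argument by powers \cite{Timan}. Constants $C$ never depend on $j$.

\begin{lemma}\label{lem:dirac}
If $0<r<\infty$ and $s<d/r-d$, then $\delta\in B^s_{r,q}$ for all
$0<q\le\infty$.
\end{lemma}

\begin{proof}
Let $\psi$ be the inverse Fourier transform of $\chi_0-\chi_0(2\,\cdot)$,
which is a Schwartz function, and let $M>d/r$. For $j\ge1$, Poisson
summation gives $K_j(x)=2^{jd}\sum_{k\in\Z^d}\psi(2^j(x+k))$. If
$x\in[-\frac12,\frac12]^d$, then $|x+k|\ge|x|$ for all $k$, so that
\[
  |K_j(x)|\le\frac{C\,2^{jd}}{(1+2^j|x|)^{M}}
  \sum_{k\in\Z^d}(1+|x+k|)^{-d-1}.
\]
The last sum is bounded in $x$. Integrating, we get
$\norm{K_j}_r\le C2^{j(d-d/r)}$, and $2^{js}\norm{K_j}_r$ decays
geometrically.
\end{proof}

\begin{lemma}\label{lem:embed}
If $0<r<\infty$, $0<p,q\le\infty$, and $\tau<s-d(1/r-1/p)_+$, then
$B^s_{r,r}\subset B^\tau_{p,q}$.
\end{lemma}

\begin{proof}
Let $u\in B^s_{r,r}$ and $g=\Delta_ju$, so that $\norm{g}_r\le C2^{-js}$. If
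$p\le r$, then $\norm{g}_p\le\norm{g}_r$. If $p>r$, fix an integer
$k\ge r/2$. The polynomial $g^k$ has at most $N=(k2^{j+2}+1)^d$ frequencies.
By Cauchy--Schwarz and Parseval,
\[
  \norm{g}_\infty^{2k}\le N\norm{g^k}_2^2
  \le N\norm{g}_\infty^{2k-r}\norm{g}_r^r .
\]
Hence $\norm{g}_\infty\le N^{1/r}\norm{g}_r$, and
$\norm{g}_p\le\norm{g}_\infty^{1-r/p}\norm{g}_r^{r/p}
\le N^{1/r-1/p}\norm{g}_r$. In both cases, $2^{j\tau}\norm{\Delta_ju}_p$
decays geometrically.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Measurability of Besov Spaces}\label{sec:meas}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{theorem}[{\cite[Theorem 4]{FUW}}]\label{thm:meas}
For all $\tau\in\R$ and $0<p,q\le\infty$, the map
$u\mapsto\norm{u}_{B^\tau_{p,q}}\in[0,\infty]$ is measurable on
$\Sch'(\T^d)$. In particular, $B^\tau_{p,q}$ is a measurable set.
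\end{theorem}

\begin{proof}
Each $\norm{\Delta_ju}_p$ is a continuous function of finitely many Fourier
coefficients of $u$. Countable sums and suprema preserve measurability.
\end{proof}

For the same reason, $\Delta_ju(x)$ is jointly measurable in $(u,x)$, as the
applications of Fubini's theorem below require.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Regularity of L\'evy Noises}\label{sec:reg}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{General L\'evy Noises}\label{sec:general}

Allowing a growth parameter in the exponent costs nothing, and it lets us
treat general and compound Poisson noises together. For tempered noises on
$\R^d$, the corresponding local bound is known \cite{FFU,AF}.

\begin{theorem}\label{thm:general}
Let $w$ be a L\'evy white noise whose exponent satisfies
$|f(\xi)|\le C(1+|\xi|^\beta)$, where $0\le\beta\le2$. If $0<p,q\le\infty$
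and $\tau<d/\max(p,\beta)-d$, then $w\in B^\tau_{p,q}$ a.s.
\end{theorem}

The theorem follows from a comparison with the Dirac mass.

\begin{lemma}\label{lem:compare}
Let $0<r\le2$, and suppose that $\E|f(aZ_r)|\to0$ as $a\downarrow0$. If
$\delta\in B^s_{r,r}$, then $w\in B^s_{r,r}$ a.s.
\end{lemma}

\begin{proof}
Fix $t>0$ and an integer $J\ge0$. Let $z_0,\dots,z_J$ be S$r$S noises with
$\gamma=1$, independent of each other and of $w$. Consider the random
trigonometric polynomial
\[
  \Phi=t\sum_{j\le J}2^{js}\Delta_jz_j .
\]
Since $K_j$ is even,
$\pair{w}{\Phi}=\sum_{j\le J}\pair{z_j}{t2^{js}\Delta_jw}$; both sides are
the same finite bilinear expression in the Fourier coefficients. We compute
$\E\,\ue^{\ui\pair{w}{\Phi}}$ twice with \eqref{eq:cf}, integrating first
over the $z_j$ or first over $w$. This gives
\begin{equation}\label{eq:exchange}
  \E\exp\Bigl(-t^r\sum_{j\le J}2^{jsr}\norm{\Delta_jw}_r^r\Bigr)
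  =\E\exp\int_{\T^d}f(\Phi(x))\drm x .
\end{equation}
By \eqref{eq:scaling} and independence, each $\Phi(x)$ has the law of
$tA_JZ_r$, where
\[
  A_J=\Bigl(\sum_{j\le J}2^{jsr}\norm{K_j}_r^r\Bigr)^{1/r}
  \le A:=\norm{\delta}_{B^s_{r,r}} .
\]
As $|1-\ue^\zeta|\le|\zeta|$ for $\operatorname{Re}\zeta\le0$, the right
side of \eqref{eq:exchange} differs from $1$ by at most $\E|f(tA_JZ_r)|$.
Letting $J\to\infty$, we obtain
\[
  \mathbb{P}\bigl(\norm{w}_{B^s_{r,r}}=\infty\bigr)
  \le1-\E\exp\bigl(-t^r\norm{w}_{B^s_{r,r}}^r\bigr)
  \le\sup_{0\le a\le tA}\E|f(aZ_r)| .
\]
The last quantity tends to $0$ with $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Take $r\in(\beta,2]$, or $r=2$ if $\beta=2$. Then $\E|Z_r|^\beta<\infty$, so
$\E|f(aZ_r)|\to0$ by dominated convergence. By Lemmas \ref{lem:dirac} and
\ref{lem:compare}, $w\in B^s_{r,r}$ a.s.\ for each $s<d/r-d$. Lemma
\ref{lem:embed} then gives $w\in B^\tau_{p,q}$ a.s.\ whenever
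$\tau<d/\max(p,r)-d$, and this holds if $r$ is close enough to $\beta$.
\end{proof}

Every L\'evy exponent satisfies the hypothesis with $\beta=2$.

\begin{corollary}[{\cite[Corollary 3]{FUW}}]
Every L\'evy white noise is a.s.\ in $B^\tau_{p,q}$ if $0<p,q\le\infty$ and
$\tau<d/\max(p,2)-d$.
\end{corollary}

\subsection{Compound Poisson Noises}\label{sec:poisson}

A compound Poisson noise has the exponent
$f(\xi)=c\int(\ue^{\ui\xi t}-1)P(\mathrm{d}t)$, where $c>0$ and $P$ is a
probability measure. Since $|f|\le2c$, Theorem \ref{thm:general} applies
with $\beta=0$.

\begin{corollary}[{\cite[Proposition 5]{FUW}}]
A compound Poisson noise is a.s.\ in $B^\tau_{p,q}$ if $0<p,q\le\infty$ and
$\tau<d/p-d$.
\end{corollary}

\subsection{S$\alpha$S Noises}\label{sec:stable}

We come to the main theorem. For stable noises, the comparison with the
Dirac mass is an identity.

\begin{theorem}[{\cite[Theorem 5]{FUW}}]\label{thm:main}
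Let $w_\alpha$ be an S$\alpha$S white noise, and let $0<p,q\le\infty$. Then
$w_\alpha\in B^\tau_{p,q}$ a.s.\ in each of the following cases:
\begin{itemize}
\item $\alpha=2$ and $\tau<-d/2$;
\item $0<\alpha<2$ and $\tau<d/\max(p,\alpha)-d$.
\end{itemize}
\end{theorem}

\begin{proof}
Take $0<r<\alpha$ if $\alpha<2$, and $0<r<\infty$ if $\alpha=2$, so that
$\E|Z_\alpha|^r<\infty$. By \eqref{eq:scaling}, $\Delta_jw_\alpha(x)$ has
the law of $\gamma\norm{K_j}_\alpha Z_\alpha$ for every $x$. Therefore
\begin{equation}\label{eq:identity}
  \E\norm{w_\alpha}_{B^s_{r,r}}^r
  =\sum_{j\ge0}2^{jsr}\int_{\T^d}\E|\Delta_jw_\alpha(x)|^r\drm x
  =\gamma^r\,\E|Z_\alpha|^r\,\norm{\delta}_{B^s_{\alpha,r}}^r .
\end{equation}
By Lemma \ref{lem:dirac}, this is finite for each $s<d/\alpha-d$, and then
$w_\alpha\in B^s_{r,r}$ a.s. By Lemma \ref{lem:embed},
$w_\alpha\in B^\tau_{p,q}$ a.s.\ whenever
\[
  \tau<\frac d\alpha-d-d\Bigl(\frac1r-\frac1p\Bigr)_+ .
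\]
If $\alpha<2$, the right side tends to $d/\max(p,\alpha)-d$ as
$r\uparrow\alpha$. If $\alpha=2$, it tends to $-d/2$ as $r\to\infty$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The proof of Theorem \ref{thm:main} consists of the identity
\eqref{eq:identity} and the two elementary lemmas of
Section~\ref{sec:found}. It dispenses with the following steps of
\cite{FUW}:
\begin{itemize}
\item the construction of wavelet bases, and the wavelet characterization of
Besov spaces;
\item the preliminary localization of the noise in a Sobolev space, which
uses a Hilbert--Schmidt support theorem and the $L_2$-continuity of the
characteristic functional;
\item the extension of the noise, by duality, to test functions of finite
smoothness;
\item It\^o's theorem on cylindrical $\sigma$-fields, used for
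measurability.
\end{itemize}
The later proofs \cite{FFU,AF,GR} also rely on the wavelet characterization,
and must likewise give a meaning to the wavelet coefficients of the noise.
Letting $r\to\infty$ also covers the Gaussian case with $p=\infty$. There,
the arXiv version of \cite{FUW} appeals to the inclusion
$B^{\tau+\epsilon}_{2,2}\subset B^\tau_{\infty,\infty}$, which fails for
$\epsilon<d/2$.

For $\alpha<2$, Theorem \ref{thm:main} is also the case $\beta=\alpha$ of
Theorem \ref{thm:general}. Thus the single exchange \eqref{eq:exchange}
yields all the regularity results of \cite{FUW}, except for the Gaussian
bound with $p>2$. It never requires a moment of $w$, so large jumps need no
separate treatment.

We have not addressed the critical value of $\tau$, the converse statements,
or weighted spaces on $\R^d$. For results on these questions, we refer to
\cite{Veraar,AF,GR}.

\end{document}
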